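\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{thmtools, thm-restate}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\declaretheorem[name=Theorem, numberwithin=section]{theorem}
\declaretheorem[name=Lemma, sibling=theorem]{lemma}
\declaretheorem[name=Corollary, sibling=theorem]{corollary}
\declaretheorem[name=Claim, sibling=theorem]{claim}
\declaretheorem[name=Remark, style=remark, sibling=theorem]{remark}
\newenvironment{claimproof}{\begin{proof}[Proof of the Claim]}{\end{proof}}

\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\bn}{\mathrm{bn}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\eqdef}{\coloneqq}
\let\le\leqslant
\let\ge\geqslant
\let\emptyset\varnothing

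\title{Logarithmic Basis Number of Graphs Excluding Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A graph has \emph{basis number} at most~$b$ if its cycle space has a basis in which no edge is used more than~$b$ times.
  Geniet and Giocanti showed that $H$-minor free graphs have bounded basis number, and their proof, together with results of Miraftab, Morin and Yuditsky, gives a bound polynomial in~$|H|$.
  We improve this bound to $O(\log |H|)$, which is optimal up to a constant factor.
  We also show that graphs of treewidth~$k$ have basis number $O(\log k)$. This is optimal as well, and is stronger than the linear bound conjectured by Miraftab, Morin and Yuditsky.

  The main ingredient is a reduction from tree-decompositions of arbitrary adhesion to edge cuts of size three, which loses only an absolute constant factor.
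  We combine it with Knauer's logarithmic bound in terms of the dimension of the cycle space, and with the polynomial form of the Graph Minor Structure Theorem.
\end{abstract}

\section{Introduction}
The edge sets of a graph~$G$ in which all degrees are even form a vector space over~$\Ff_2$, with symmetric difference as addition. It is called the \emph{cycle space} of~$G$.
The \emph{congestion} of a family of edge sets is the largest number of its members that share an edge.
The \emph{basis number} $\bn(G)$, introduced by Schmeichel~\cite{Schmeichel}, is the least congestion of a basis of the cycle space.
This parameter has its origin in the theorem of Mac Lane~\cite{MacLane} that $\bn(G)\le 2$ holds precisely when~$G$ is planar.

The dependence of the basis number on the size and on the genus of a graph is now known.
Freedman and Hastings~\cite{FH} obtained the bound $O(\log^2 n)$ for $n$-vertex graphs, and Lehner and Miraftab~\cite{LM} the bound $O(\log^2 g)$ for graphs of genus~$g$.
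Knauer recently found the right order in both cases (see~\cite{LPS} for an algorithmic version).

\begin{theorem}[{\cite[Theorems~1.1--1.3]{Knauer}}]\label{thm:knauer}
  Let $r\ge 2$. If a graph~$G$, possibly with parallel edges, has at most~$r$ vertices, or a cycle space of dimension at most~$r$, or Euler genus at most~$r$, then $\bn(G)=O(\log r)$.
\end{theorem}

For general minor-closed classes, boundedness was established by Geniet and Giocanti~\cite{GG}.
Using the work of Miraftab, Morin and Yuditsky~\cite{MMY} on path-decompositions, they reached the following estimate, which to our knowledge has not been improved since.

\begin{theorem}[\cite{GG,MMY}]\label{thm:GG}
  There is a constant $c\le 32210$ such that $H$-minor free graphs have basis number $O(|H|^c)$.
\end{theorem}

As noted in~\cite{Knauer}, inserting the optimal genus bound in their proof leaves this polynomial unchanged.
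On the other hand, the best lower bound is $\Omega(\log|H|)$, and the possibility of a polylogarithmic upper bound was raised in~\cite{GG}.
Our main result closes the gap.

\begin{restatable}{theorem}{minorbn}\label{thm:minor}
  For every graph~$H$ with at least two vertices, every $H$-minor free graph~$G$ satisfies $\bn(G)=O(\log|H|)$.
\end{restatable}

All implicit constants in this paper are absolute.
Theorem~\ref{thm:minor} is tight for every sufficiently large~$H$, whatever its edges are, because some graphs with fewer than~$|H|$ vertices have basis number $\Omega(\log|H|)$ (see Lemma~\ref{lem:lower}).

Call a class \emph{monotone} if it contains all subgraphs of its members.
By~\cite{GG}, a monotone class has bounded basis number exactly when it excludes a minor.
We obtain a quantitative form of this equivalence, which holds for each individual graph.
Let~$\eta(G)$ be the largest order of a complete minor of~$G$.

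\begin{corollary}\label{cor:hadwiger}
  If $\eta(G)\ge 3$, then the maximum basis number of a subgraph of~$G$ is $\Theta(\log\eta(G))$.
\end{corollary}

Like Geniet and Giocanti, we go through the Graph Minor Structure Theorem, and most of the work concerns tree-decompositions.
The best previous bounds were~$4k$ for graphs of pathwidth~$k$~\cite{MMY} and $O(k^5)$ for graphs of treewidth~$k$~\cite{GG,MMY}.
Miraftab, Morin and Yuditsky conjectured that~$O(k)$ also holds for treewidth.
We prove that the correct order is logarithmic for both parameters.

\begin{restatable}{theorem}{twbn}\label{thm:tw}
  For every $k\ge 2$, graphs of treewidth at most~$k$ have basis number $O(\log k)$.
\end{restatable}

Theorems~\ref{thm:minor} and~\ref{thm:tw} both rest on the next statement.

\begin{restatable}{theorem}{tdbn}\label{thm:td}
  Let $b\ge 1$, and let~$\Gc$ be a monotone class whose members have basis number at most~$b$.
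  If~$G$ has a tree-decomposition with all torsos in~$\Gc$, then $\bn(G)=O(b)$.
\end{restatable}

For decompositions of adhesion~$k$, the corresponding bound in~\cite{GG} is $O((b+k\log^2k)\,k^4)$.

\subsection{Overview of the proof of Theorem~\ref{thm:td}}
We first split vertices, so that the vertex separators of the decomposition become edge cuts.
One may then try to build a basis from the top down. Start with the whole graph contracted to a point, and expand one contracted set at a time, each time extending the existing cycles through the expanded set and adding new cycles inside it.
The danger is that congestion accumulates along a long chain of nested sets.

This does not happen if the cuts have size at most three.
If the current congestion is~$L$, then at most $3L/2$ cycles enter the set being expanded.
Sharing them between pairs of paths puts a load of about $3L/4$ on each new edge other than a bridge, which leaves room for the new cycles.
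The idea of dividing a load between two paths that have only cutedges in common is due to Boja\'nczyk and Pilipczuk~\cite{BP}, and was brought to the study of basis number in~\cite{GG}.

Our main contribution is a reduction of cuts of size~$k$ to this case.
We decompose the graph recursively. Each set~$X$ of the recursion is split by removing $O(k)$ bags, chosen so that the edges leaving~$X$ can be joined by a tree having degree at most three at each remaining component.
These trees are completed into a single spanning tree~$F$.
We then form two graphs, one consisting of~$F$ and the edges that appear at even levels of the recursion, the other of~$F$ and the edges that appear at odd levels.
In either graph, a cycle must follow the chosen trees at every second level, so only three edges of each relevant cut are available to it.
Since both graphs contain~$F$, their cycle spaces together generate the whole cycle space.

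\paragraph{Structure of the paper}
Section~\ref{sec:prelim} fixes notation and collects elementary facts.
Section~\ref{sec:three} treats cuts of size three, and Section~\ref{sec:reduction} contains the reduction just described.
Theorems~\ref{thm:tw} and~\ref{thm:td} are deduced in Section~\ref{sec:td}.
In Section~\ref{sec:minors} we handle almost embeddable graphs, and prove Theorem~\ref{thm:minor} and Corollary~\ref{cor:hadwiger}.
Section~\ref{sec:discussion} mentions two remaining questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs}
Graphs are finite and loopless, and may have parallel edges. Logarithms are in base~$2$.
For $X\subseteq V(G)$, we write~$\delta(X)$ for the set of edges with exactly one end in~$X$.
The set~$X$ is \emph{connected} if it is non-empty and $G[X]$ is connected.
To \emph{contract} a connected set is to delete the edges inside it and identify its vertices. All other edges keep their identity.
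A \emph{contraction} of~$G$ is a graph obtained by contracting pairwise disjoint connected sets, so its edge set is a subset of~$E(G)$.
A \emph{bridge} is an edge lying in no cycle. A \emph{maximal forest} of a graph consists of a spanning tree of each component.

For $Z\subseteq E(G)$, let $\odd(Z)$ be the set of vertices incident with an odd number of edges of~$Z$.
This set has even size, and the map $\odd$ is $\Ff_2$-linear.

\begin{remark}\label{rem:parity}
  Let~$F$ be a tree, $R$ a possibly empty subtree, and $Z\subseteq E(F)$. If $\odd(Z)\subseteq V(R)$, then $Z\subseteq E(R)$.
  Indeed, if $e\in E(F)\setminus E(R)$, then some component of $F-e$ avoids~$R$. The sum of the $Z$-degrees of its vertices is even, and hence $e\notin Z$.
\end{remark}

\subsection{Basis number}
The cycle space $\Zc(G)$ is the kernel of $\odd$, and its elements are called \emph{$\Ff_2$-cycles}.
An $\Ff_2$-cycle has an even number of edges in each set $\delta(X)$, and in particular contains no bridge.
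Families of $\Ff_2$-cycles are counted with multiplicity.
As a generating family contains a basis, any generating family of congestion at most~$b$ shows that $\bn(G)\le b$.
The basis number of a graph is the maximum of the basis numbers of its components.

Let~$\lambda(r)$ be the maximum basis number of a graph whose cycle space has dimension at most~$r$.
The function~$\lambda$ is non-decreasing, and $\lambda(r)=O(\log r)$ for $r\ge2$ by Theorem~\ref{thm:knauer}.
Versions of the next two lemmas can be found in~\cite{BBBMM,GG,MMY}. We include the short proofs.

\begin{lemma}\label{lem:forest}
  Let~$H$ be a subgraph of~$G$, let~$F$ be a maximal forest of~$H$, and let $G'\eqdef G-(E(H)\setminus E(F))$. Then $\bn(G)\le\bn(H)+\bn(G')$.
\end{lemma}
\begin{proof}
  Given $Z\in\Zc(G)$, add to it the fundamental cycle with respect to~$F$ of each of its edges in $E(H)\setminus E(F)$.
  These cycles lie in~$H$, and the result lies in~$G'$. Thus $\Zc(G)=\Zc(H)+\Zc(G')$.
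\end{proof}

\begin{lemma}\label{lem:edits}
  Let~$G$ be a graph.
  \begin{enumerate}[label=(\roman*)]
    \item\label{it:contract} If~$G'$ is a contraction of~$G$, then $Z\mapsto Z\cap E(G')$ maps $\Zc(G)$ onto $\Zc(G')$. Consequently $\bn(G')\le\bn(G)$.
    \item\label{it:add} For every $D\subseteq E(G)$, we have $\bn(G)\le\bn(G-D)+\lambda(|D|)$.
    \item\label{it:parallel} If~$G'$ is the underlying simple graph of~$G$, then $\bn(G)\le\bn(G')+2$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For~\ref{it:contract}, we may assume that a single set~$X$ is contracted. The map takes values in $\Zc(G')$ because $|Z\cap\delta(X)|$ is even.
  If $Z'\in\Zc(G')$, then $\odd(Z')$, computed in~$G$, is a subset of~$X$ of even size. Pair up its vertices and add to~$Z'$ a path of~$G[X]$ for each pair. This gives a preimage of~$Z'$.

  For~\ref{it:add}, apply Lemma~\ref{lem:forest} with $H=G-D$. The resulting graph~$G'$ is a forest with~$|D|$ additional edges, so $\dim\Zc(G')\le|D|$.

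  For~\ref{it:parallel}, take a basis of $\Zc(G')$, and for each class $e_1,\dots,e_r$ of parallel edges add the cycles $\{e_j,e_{j+1}\}$ with $1\le j<r$.
\end{proof}

We also need the classical lower bound, which is Schmeichel's counting argument~\cite{Schmeichel} applied to graphs of large girth.

\begin{lemma}\label{lem:lower}
  For every $h\ge16$, some simple graph with fewer than~$h$ vertices has basis number at least $(\log h-2)/3$.
\end{lemma}
\begin{proof}
  Erd\H{o}s and Sachs~\cite{ES} showed that for each $\gamma\ge3$ there is a cubic graph of girth at least~$\gamma$ with $n<2^{\gamma+1}$ vertices.
  A basis of its cycle space has more than~$n/2$ members, each with at least~$\gamma$ edges.
  As the graph has $3n/2$ edges, the congestion is at least $\gamma/3$. Take $\gamma\eqdef\lfloor\log h\rfloor-1$.
\end{proof}

\subsection{Tree-decompositions, tree-partitions and hierarchies}

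\paragraph{Tree-decompositions}
A \emph{tree-decomposition} $(T,\beta)$ of~$G$ assigns a \emph{bag} $\beta(t)\subseteq V(G)$ to each node~$t$ of a tree~$T$, so that the ends of each edge lie in a common bag, and the nodes whose bags contain any given vertex form a non-empty subtree.
Its \emph{width} is $\max_t|\beta(t)|-1$, and the \emph{treewidth} $\tw(G)$ is the least possible width. If~$T$ is a path, we speak of a \emph{path-decomposition}.
The decomposition has \emph{adhesion} at most~$k$ if $|\beta(t)\cap\beta(t')|\le k$ for all $tt'\in E(T)$.
The \emph{torso} of~$t$ arises from $G[\beta(t)]$ by adding the missing edges inside $\beta(t)\cap\beta(t')$, for each neighbour~$t'$ of~$t$.

\paragraph{Tree-partitions}
A \emph{tree-partition} of~$G$ is a partition $(V_t)_{t\in V(T)}$ of~$V(G)$ into possibly empty \emph{parts}, indexed by the nodes of a tree~$T$, such that distinct parts $V_t,V_{t'}$ are joined by an edge only if $tt'\in E(T)$.
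It has \emph{capacity} at most~$k$ if any two distinct parts are joined by at most~$k$ edges. The parts may be arbitrarily large.
Note that the nodes whose parts meet a given connected set form a subtree of~$T$.

If~$N$ is a set of nodes or a subtree of~$T$, then~$V_N$ denotes the union of the corresponding parts.
A subgraph~$\Gamma$ of~$G$ is \emph{$m$-local} if $\Gamma-V_N$ is a forest for some set~$N$ of at most~$m$ nodes.

\paragraph{Hierarchies}
A \emph{hierarchy} of a connected graph~$G$ is a set~$\Lc$ of connected subsets of~$V(G)$, including~$V(G)$ itself, any two of which are disjoint or nested.
Inclusion turns~$\Lc$ into a rooted tree, so we may speak of the \emph{parent}, the \emph{children} and the \emph{depth} of a member. The root~$V(G)$ has depth~$0$.
The \emph{quotient}~$Q_X$ of $X\in\Lc$ is obtained from~$G[X]$ by contracting each child of~$X$.
Each edge of~$G$ belongs to exactly one quotient, namely that of the smallest member containing both its ends.

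We call~$\Lc$ \emph{narrow} if, for each $X\in\Lc$, at most three edges of~$\delta(X)$ are not bridges of~$G$.

\section{Edge cuts of size three}\label{sec:three}
In this section we show that a narrow hierarchy, however deep, increases the basis number by at most a constant factor.

\begin{theorem}\label{thm:narrow}
  If a connected graph~$G$ has a narrow hierarchy whose quotients have basis number at most~$b$, then $\bn(G)\le4b+6$.
\end{theorem}
\begin{proof}
  Set $L\eqdef4b+6$. List the members of the hierarchy as $X_1,\dots,X_m$, with parents before their children.
  For $0\le j\le m$, let~$G^j$ be obtained from~$G$ by contracting the inclusion-wise maximal sets among $X_{j+1},\dots,X_m$.
  Then~$G^0$ is a single vertex and $G^m=G$. We show by induction that $\bn(G^j)\le L$.

  Let $j\ge1$, and let~$\Bc$ be a basis of $\Zc(G^{j-1})$ of congestion at most~$L$.
  The quotient $Q\eqdef Q_{X_j}$ is a connected induced subgraph of~$G^j$, and contracting it gives~$G^{j-1}$.
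  Let~$D$ be the set of edges of $\delta(X_j)$ that are not bridges of~$G$, so that $|D|\le3$.
  By Lemma~\ref{lem:edits}\ref{it:contract}, each member of~$\Bc$ is a subset of an $\Ff_2$-cycle of~$G$, and thus contains no bridge of~$G$.
  Its intersection with $\delta(X_j)$ has even size, so it is either empty or a pair of edges of~$D$.
  For each pair $\{e,f\}\subseteq D$, let~$n_{ef}$ be the number of members of~$\Bc$ containing~$e$ and~$f$. By double counting,
  \[ \sum_{\{e,f\}\subseteq D}n_{ef}\le\frac{3L}{2}. \]

  For each such pair, choose two paths in~$Q$ from the end of~$e$ to the end of~$f$, all of whose common edges are bridges of~$Q$. (They are trivial if the two ends coincide.)
  Such paths exist by Menger's theorem, applied to~$Q$ with each bridge doubled.
  Add the first path to $\lceil n_{ef}/2\rceil$ of the members containing~$e$ and~$f$, and the second path to the other $\lfloor n_{ef}/2\rfloor$.
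  Leaving the remaining members of~$\Bc$ unchanged, we obtain a family~$\Bc'$ of $\Ff_2$-cycles of~$G^j$.

  Let~$\Bc_Q$ be a basis of~$\Zc(Q)$ of congestion at most~$b$. Then $\Bc'\cup\Bc_Q$ generates $\Zc(G^j)$.
  Indeed, if $Z\in\Zc(G^j)$, then $Z\setminus E(Q)$ is a sum of members of~$\Bc$, and adding the corresponding members of~$\Bc'$ to~$Z$ leaves an $\Ff_2$-cycle of~$Q$.

  It remains to bound the number of members of $\Bc'\cup\Bc_Q$ containing a given edge~$a$.
  If $a\notin E(Q)$, this number is the same as in~$\Bc$.
  If~$a$ is an edge of~$Q$ but not a bridge of~$Q$, it is at most
  \[ b+\sum_{\{e,f\}\subseteq D}\Big\lceil\frac{n_{ef}}2\Big\rceil\le b+\frac{3L}4+\frac32=L. \]
  Finally, let~$a$ be a bridge of~$Q$. It lies in no member of~$\Bc_Q$.
  Since $|D|\le3$, one of the two components of $Q-a$ is incident with at most one edge of~$D$.
  A path of~$Q$ through~$a$ has an end in that component, so a member of~$\Bc'$ can contain~$a$ only if it contains this edge of~$D$.
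  There are at most~$L$ such members.
\end{proof}

\section{From large cuts to cuts of size three}\label{sec:reduction}
This section proves the following structural result, which makes no reference to cycle bases.

\begin{theorem}\label{thm:two}
  Let $k\ge1$, and let~$G$ be a connected graph with a tree-partition of capacity at most~$k$.
  Then $G=G_0\cup G_1$, where $G_0\cap G_1$ is a spanning tree of~$G$, and each~$G_i$ has a narrow hierarchy whose quotients are contractions of $(4k+4)$-local subgraphs of~$G$.
\end{theorem}

We fix~$k$, $G$ and the tree-partition $(V_t)_{t\in V(T)}$ for the whole section.
For $X\subseteq V(G)$ and $N\subseteq V(T)$, the \emph{$N$-cells} of~$X$ are the vertex sets of the components of $G[X\setminus V_N]$.
When a cell is contracted, the resulting vertex is also called a cell, even if the cell was a singleton.
If~$R$ is a tree in a graph where cells have been contracted, its \emph{excess} is
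\[ \sum_{Y}\max\{\deg_R(Y)-3,\,0\}, \]
where~$Y$ ranges over the cells that are vertices of~$R$.
Vertices of~$V_N$ do not contribute to the excess, whatever their degree.

\subsection{Connectors}
Let~$Y$ be a connected set, and let $D\subseteq\delta(Y)$ consist of $d\ge2$ edges.
We denote by $G[Y;D]$ the graph obtained from~$G[Y]$ by adding the edges of~$D$ as pendant edges: each keeps its end in~$Y$, while its other end is replaced by a new vertex of degree one, called a \emph{terminal}.
For $N\subseteq V(T)$, contract the $N$-cells of~$Y$ in $G[Y;D]$.
An \emph{$N$-connector} of $(Y,D)$ is a subtree of the resulting graph whose leaves are exactly the~$d$ terminals.
Since this graph is connected, $N$-connectors always exist.

If a connector~$S$ has~$p$ vertices of degree at least three, then counting its leaves gives
\begin{equation}\label{eq:leaves}
  \sum_{v\in V(S)}\max\{\deg_S(v)-3,\,0\}=d-2-p.
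\end{equation}
Moreover $p\ge1$ when $d\ge3$. Hence every connector has excess at most $\max\{d-3,0\}$.
The next lemma says that one well-chosen node is enough to improve on this.

\begin{lemma}\label{lem:split}
  If $d\ge4$, then there is a node~$t$ with $V_t\cap Y\ne\emptyset$ such that $(Y,D)$ has a $\{t\}$-connector of excess at most $d-4$.
\end{lemma}
\begin{proof}
  Write $J\eqdef G[Y;D]$. Call a connected set $W\subseteq Y$ \emph{central} if the terminals lie in pairwise distinct components of $J-W$. For instance, $Y$ is central.

  Any two central sets intersect.
  Indeed, suppose that~$W$ is central and that $W'\subseteq Y$ is connected and disjoint from~$W$.
  Then~$W'$ lies in one component of $J-W$, and at least $d-1\ge2$ other components contain a terminal.
  As~$J$ is connected, these other components together with~$W$ induce a connected subgraph of $J-W'$. So~$W'$ is not central.

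  For each central set, the nodes whose parts meet it form a subtree of~$T$, and these subtrees pairwise intersect.
  By the Helly property of subtrees, there is a node~$t$ such that~$V_t$ meets every central set.
  In particular $V_t\cap Y\neq\emptyset$, and no $\{t\}$-cell of~$Y$ is central.

  Let~$J'$ be obtained from~$J$ by contracting the $\{t\}$-cells of~$Y$, and let $S\subseteq J'$ be any $\{t\}$-connector.
  If~$S$ has two vertices of degree at least three, we are done by~\eqref{eq:leaves}.
  Otherwise~$S$ is a subdivided star whose centre~$w$ has degree~$d$. If~$w$ is not a cell, then~$S$ has excess~$0$ and we are done again.

  So assume that~$w$ is a cell, and call the~$d$ components of $S-w$ \emph{legs}.
  This cell is not central, so $J'-w$ contains a path between two different legs.
  Let~$P$ be a shortest such path, with ends~$x$ and~$y$. No edge and no internal vertex of~$P$ belongs to~$S$.
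  Neither~$x$ nor~$y$ is a terminal, since the only edge at a terminal belongs to~$S$.
  Delete from~$S$ the edges and internal vertices of its $wx$-path, and add~$P$.
  The result is a $\{t\}$-connector in which~$w$ has degree $d-1\ge3$ and~$y$ has degree~$3$.
  By~\eqref{eq:leaves}, its excess is at most $d-4$.
\end{proof}

\subsection{Splitting a piece}
A \emph{piece} is the vertex set of a component of $G[V_S]$, where~$S$ is a subtree of~$T$ such that at most two edges of~$T$ have exactly one end in~$S$.
Taking $S=T$ shows that~$V(G)$ is a piece.
For a piece~$X$, let~$A_X$ be the set of vertices of~$X$ incident with an edge of~$\delta(X)$.

Suppose that $N\subseteq V(T)$ satisfies $A_X\subseteq V_N$, and let~$X/N$ be the graph obtained from~$G[X]$ by contracting the $N$-cells of~$X$.
An \emph{$N$-skeleton} of~$X$ is a subtree of~$X/N$ that contains~$A_X$ and in which every vertex outside~$A_X$ has degree at least two.
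Any minimal subtree containing~$A_X$ is an example. When $A_X=\emptyset$, the skeleton is the empty tree.

\begin{lemma}\label{lem:piece}
  For every piece~$X$ there is a set~$N$ of at most $4k+4$ nodes such that
  \begin{enumerate}[label=(\alph*)]
    \item\label{it:meet} $V_N\cap X\neq\emptyset$ and $A_X\subseteq V_N$,
    \item\label{it:cells} every $N$-cell of~$X$ is a piece, and
    \item\label{it:skeleton} $X$ has an $N$-skeleton in which every cell has degree at most three.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let~$S$ be a subtree witnessing that~$X$ is a piece. We first describe what happens to a skeleton when nodes are added.

  \begin{claim}\label{clm:refine}
    Let $N\subseteq V(S)$ with $A_X\subseteq V_N$, and suppose that~$X$ has an $N$-skeleton of excess~$s$.
    Then~$X$ has an $N'$-skeleton of excess at most~$s$ for every $N'\supseteq N$.
    Moreover, if $s>0$, then~$X$ has an $(N\cup\{t\})$-skeleton of excess at most $s-1$ for some $t\in V(S)$.
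  \end{claim}
  \begin{claimproof}
    Let~$R$ be the given skeleton. For each cell~$Y$ of~$R$, let~$D_Y$ be the set of edges of~$R$ incident with~$Y$.
    Since $A_X\subseteq V_N$, we have $|D_Y|\ge2$. Distinct cells are non-adjacent, so the other ends of these edges lie in~$V_N$.

    Let $N'\supseteq N$. The $N'$-cells of~$X$ are exactly the $N'$-cells of its $N$-cells.
    For each cell~$Y$ of~$R$, choose an $N'$-connector of $(Y,D_Y)$ and substitute it for the star of~$R$ at~$Y$, identifying each terminal with the vertex that it replaced.
    This yields a subtree~$R'$ of~$X/N'$.
    The vertices of~$R$ in~$V_N$ keep their degrees, and every other vertex of~$R'$ has the same degree as in its connector, which is at least two.
    Thus~$R'$ is an $N'$-skeleton, and its excess is the sum of the excesses of the connectors.
    The connector of $(Y,D_Y)$ has excess at most $\max\{|D_Y|-3,0\}$, which is the contribution of~$Y$ to~$s$. This proves the first assertion.

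    If $s>0$, then some cell~$Y$ has $|D_Y|\ge4$. Take the node~$t$ and the connector given by Lemma~\ref{lem:split} for $(Y,D_Y)$.
    We have $t\in V(S)$ because~$V_t$ meets~$Y$.
    Since~$Y$ avoids~$V_N$, this connector is also an $(N\cup\{t\})$-connector, and using it in the construction above lowers the excess by at least one.
  \end{claimproof}

  Let $N_0\subseteq V(S)$ consist of the at most two nodes of~$S$ that have a neighbour outside~$S$, together with one node whose part meets~$X$.
  As~$X$ is a component of~$G[V_S]$, every edge of~$\delta(X)$ leaves~$V_S$. Hence $A_X\subseteq V_{N_0}$ and $|A_X|\le2k$.
  An $N_0$-skeleton therefore has at most~$2k$ leaves, and so it has excess at most~$2k$.
  Applying Claim~\ref{clm:refine} at most~$2k$ times, we find a set~$N_1$ with $N_0\subseteq N_1\subseteq V(S)$ and $|N_1|\le2k+3$ such that~$X$ has an $N_1$-skeleton of excess~$0$.

  Let~$T_1$ be the minimal subtree of~$S$ containing~$N_1$, and let~$N$ consist of~$N_1$ and all nodes of degree at least three in~$T_1$.
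  The tree~$T_1$ has at most $2k+3$ leaves, so at most $2k+1$ nodes are added and $|N|\le4k+4$.
  Property~\ref{it:meet} holds because $N_0\subseteq N$, and~\ref{it:skeleton} follows from Claim~\ref{clm:refine}.

  For~\ref{it:cells}, note that every $N$-cell of~$X$ is a component of $G[V_S\setminus V_N]$, hence a component of $G[V_{S'}]$ for some component~$S'$ of $S-N$.
  Since $N_0\subseteq N$, each edge of~$T$ leaving~$S'$ has its other end in $N\subseteq V(T_1)$.
  If there were three such edges, the minimal subtree containing their ends in~$N$ would have a node of degree three in~$S'$.
  This subtree is contained in~$T_1$, so that node would belong to~$N$, a contradiction.
  Thus at most two edges of~$T$ leave~$S'$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}
We define a hierarchy~$\Lc$ of~$G$, consisting of pieces, by recursion from the root~$V(G)$.
Given $X\in\Lc$, let~$N_X$ and~$R_X$ be the set of nodes and the skeleton provided by Lemma~\ref{lem:piece}, and let the children of~$X$ be its $N_X$-cells.
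By~\ref{it:meet} and~\ref{it:cells}, they are pieces strictly contained in~$X$, so the recursion terminates.
The quotient of~$X$ is $Q_X=X/N_X$.

Extend each~$R_X$ to a spanning tree~$F_X$ of~$Q_X$, and let~$F$ be the spanning subgraph of~$G$ with edge set $\bigcup_{X\in\Lc}E(F_X)$.
The graph~$F[X]$ is obtained from~$F_X$ by expanding each child~$Y$ into~$F[Y]$.
By induction from the leaves of~$\Lc$, it follows that $F[X]$ is a spanning tree of~$G[X]$ for every $X\in\Lc$. In particular, $F$ is a spanning tree of~$G$.

For $i\in\{0,1\}$, say that a member of~$\Lc$ has \emph{parity}~$i$ if its depth is congruent to~$i$ modulo~$2$.
Let~$G_i$ be obtained from~$F$ by adding all edges of~$Q_X$, for every~$X$ of parity~$i$.
The quotients partition~$E(G)$, so $G_0\cup G_1=G$ and $G_0\cap G_1=F$.
Let~$\Lc_i$ consist of~$V(G)$ and all members of parity~$i$.
These sets are connected in~$F$, so~$\Lc_i$ is a hierarchy of~$G_i$.

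\begin{claim}\label{clm:narrow}
  The hierarchy~$\Lc_i$ of~$G_i$ is narrow.
\end{claim}
\begin{claimproof}
  Let $Y\in\Lc_i$ with $Y\ne V(G)$, and let~$X$ be its parent in~$\Lc$.
  Then~$X$ has parity $1-i$, so $E(G_i)\cap E(Q_X)=E(F_X)$.
  Consider a cycle~$C$ of~$G_i$, and set $Z\eqdef E(C)\cap E(Q_X)\subseteq E(F_X)$.

  A vertex of~$Q_X$ outside~$A_X$ represents a set $W\subseteq X\setminus A_X$, which is either a child of~$X$ or a single vertex lying in no child.
  No edge of~$\delta(W)$ leaves~$X$ or lies inside a child, so $\delta(W)\subseteq E(Q_X)$.
  The $Z$-degree of this vertex is therefore $|E(C)\cap\delta(W)|$, which is even.
  Hence $\odd(Z)\subseteq A_X\subseteq V(R_X)$, where $\odd$ is computed in the tree~$F_X$.
  Remark~\ref{rem:parity} gives $Z\subseteq E(R_X)$.

  Since $\delta(Y)\subseteq E(Q_X)$, we conclude that every edge of~$\delta(Y)$ lying in a cycle of~$G_i$ is an edge of~$R_X$ incident with the cell~$Y$.
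  By~\ref{it:skeleton}, there are at most three such edges.
\end{claimproof}

\begin{claim}\label{clm:quotients}
  Every quotient of the hierarchy~$\Lc_i$ of~$G_i$ is a contraction of a $(4k+4)$-local subgraph of~$G$.
\end{claim}
\begin{claimproof}
  If $i=1$, the quotient of the root is the tree~$F_{V(G)}$, which is a contraction of~$F$.
  In all other cases we are considering a member~$Y$ of parity~$i$, whose children in~$\Lc_i$ are its grandchildren in~$\Lc$.
  Let~$\Gamma$ be the subgraph of~$G$ obtained from~$F[Y]$ by adding the edges of~$Q_Y$.
  Every edge of~$G_i[Y]$ that is not in~$\Gamma$ lies inside a grandchild of~$Y$, and each grandchild is connected in~$\Gamma$.
  So the quotient of~$Y$ in~$\Lc_i$ is obtained from~$\Gamma$ by contracting the grandchildren.
  Finally, $\Gamma-V_{N_Y}$ is the disjoint union of the trees~$F[W]$, where~$W$ ranges over the children of~$Y$ in~$\Lc$. Thus~$\Gamma$ is $(4k+4)$-local.
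\end{claimproof}

Claims~\ref{clm:narrow} and~\ref{clm:quotients} complete the proof of Theorem~\ref{thm:two}.

\section{Tree-decompositions}\label{sec:td}
We now combine the two previous sections to prove Theorem~\ref{thm:td}.

\tdbn*

Two lemmas are needed to control the local subgraphs that appear in Theorem~\ref{thm:two}.
The first one turns a tree-decomposition into a tree-partition, by the usual device of giving each bag its own copy of its vertices.

\begin{lemma}\label{lem:copies}
  Let~$G$ be a connected graph with a tree-decomposition $(T,\beta)$ of adhesion at most~$k$, such that every subgraph of a torso has basis number at most~$b$.
  Then~$G$ is a contraction of a connected graph~$G^*$ that has a tree-partition of capacity at most~$k$ in which every $1$-local subgraph has basis number at most $2b+4$.
\end{lemma}
\begin{proof}
  The vertex set of~$G^*$ is the union of the parts $V_t\eqdef\beta(t)\times\{t\}$.
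  For each edge~$uv$ of~$G$, choose one node~$t$ with $u,v\in\beta(t)$, and join $(u,t)$ to $(v,t)$.
  For each $tt'\in E(T)$ and $v\in\beta(t)\cap\beta(t')$, join $(v,t)$ to $(v,t')$.
  The copies of each vertex of~$G$ form a connected set, and contracting all these sets gives~$G$. In particular, $G^*$ is connected.
  The edges between two adjacent parts form a matching of size at most~$k$.

  Let~$\Gamma$ be a subgraph of~$G^*$ such that $\Gamma-V_t$ is a forest, and identify~$V_t$ with~$\beta(t)$.
  Consider a component~$C$ of $\Gamma-V_t$. It lies in~$V_S$ for one component~$S$ of $T-t$. Let~$t'$ be the neighbour of~$t$ in~$S$.
  The edges of~$\Gamma$ from~$C$ to~$V_t$ have pairwise distinct ends $s_1,\dots,s_m$ in~$V_t$ (possibly $m=0$), all of which belong to $\beta(t)\cap\beta(t')$.
  Adding these edges to~$C$ thus gives a tree~$C^+$.
  Number the~$s_j$ in the order in which they are first met by a closed walk traversing each edge of~$C^+$ twice.
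  For $1\le j<m$, let~$P_{C,j}$ be the $s_js_{j+1}$-path of~$C^+$. Each edge of~$C^+$ lies in at most two of these paths.

  Let~$M$ be obtained from $\Gamma[V(\Gamma)\cap V_t]$ by adding a new edge~$e_{C,j}$ between the ends of~$P_{C,j}$, for all~$C$ and~$j$.
  The underlying simple graph of~$M$ is a subgraph of the torso of~$t$, so $\bn(M)\le b+2$ by Lemma~\ref{lem:edits}\ref{it:parallel}.
  Let $\varphi\colon\Ff_2^{E(M)}\to\Ff_2^{E(\Gamma)}$ be the linear map that sends~$e_{C,j}$ to $E(P_{C,j})$ and fixes the other edges.
  It satisfies $\odd(\varphi(Z))=\odd(Z)$ for all~$Z$, and hence maps $\Zc(M)$ into $\Zc(\Gamma)$.

  In fact $\varphi(\Zc(M))=\Zc(\Gamma)$. To see this, let $Z\in\Zc(\Gamma)$.
  For each~$C$, the set $\odd(Z\cap E(C^+))$ is a subset of $\{s_1,\dots,s_m\}$ of even size.
  It therefore equals $\odd(Z_C)$ for some set~$Z_C$ of edges of the path $e_{C,1},\dots,e_{C,m-1}$.
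  Now $\varphi(Z_C)$ and $Z\cap E(C^+)$ differ by an $\Ff_2$-cycle of the tree~$C^+$, so they are equal.
  Thus $Z=\varphi(Z')$, where~$Z'$ consists of the sets~$Z_C$ and the edges of~$Z$ inside~$V_t$. Moreover $\odd(Z')=\odd(Z)=\emptyset$.

  Consequently, the image under~$\varphi$ of a basis of~$\Zc(M)$ generates~$\Zc(\Gamma)$.
  Each edge of~$\Gamma$ lies in the image of at most two edges of~$M$, so $\bn(\Gamma)\le2\,\bn(M)\le2b+4$.
\end{proof}

\begin{lemma}\label{lem:local}
  Consider a graph with a tree-partition of capacity at most~$k$, in which every $1$-local subgraph has basis number at most~$c$.
  Then for all $m\ge1$, every $m$-local subgraph has basis number at most $c+\lambda(k(m-1))$.
\end{lemma}
\begin{proof}
  Let~$\Gamma$ be a subgraph such that $\Gamma-V_N$ is a forest, where $1\le|N|\le m$.
  Delete $|N|-1$ edges of~$T$ so that each remaining component contains exactly one node of~$N$.
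  Let~$D$ be the set of edges of~$\Gamma$ that join~$V_t$ and~$V_{t'}$ for some deleted edge~$tt'$.
  Then $|D|\le k(m-1)$, and every component of $\Gamma-D$ is $1$-local. We conclude by Lemma~\ref{lem:edits}\ref{it:add}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:td}]
  Restricting the bags to a component of~$G$ replaces each torso by a subgraph, so we may assume that~$G$ is connected.
  Let~$k$ be the least positive integer such that the decomposition has adhesion at most~$k$.
  Take~$G^*$ as in Lemma~\ref{lem:copies}, and write $G^*=G_0\cup G_1$ as in Theorem~\ref{thm:two}.
  By Lemmas~\ref{lem:local} and~\ref{lem:edits}\ref{it:contract}, the quotients of the two narrow hierarchies have basis number at most
  \[ b'\eqdef2b+4+\lambda(4k^2+3k). \]
  Theorem~\ref{thm:narrow} gives $\bn(G_i)\le4b'+6$ for $i\in\{0,1\}$.
  Applying Lemma~\ref{lem:forest} to the subgraph~$G_0$ of~$G^*$ and its spanning tree $G_0\cap G_1$, we obtain
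  \begin{equation}\label{eq:explicit}
    \bn(G)\le\bn(G^*)\le\bn(G_0)+\bn(G_1)\le16b+8\lambda(4k^2+3k)+44.
  \end{equation}
  By Theorem~\ref{thm:knauer}, this is $O(b+\log k)$.
  Finally, if $k\ge16$, then some torso contains~$K_k$. As~$\Gc$ is monotone, Lemma~\ref{lem:lower} then gives $\log k\le3b+2$.
  So $\bn(G)=O(b)$ in all cases.
\end{proof}

The bound for treewidth is a special case.

\twbn*
\begin{proof}
  The graphs with at most $k+1$ vertices form a monotone class, and have basis number $O(\log k)$ by Theorem~\ref{thm:knauer}. Apply Theorem~\ref{thm:td} to this class.
\end{proof}

\section{Graphs excluding a minor}\label{sec:minors}
We can now turn to the main theorem.

\minorbn*

In view of Theorem~\ref{thm:td}, what is missing is a logarithmic bound for the torsos in the Graph Minor Structure Theorem.
As in~\cite{GG}, we write such a torso as the union of an embedded graph and a graph of small treewidth.
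Our choice of the second graph is different: we keep a maximal forest of the embedded part, together with all vortices and all apices.
In this way the apices cost only the logarithm of their number.

\subsection{Almost embeddability}
A graph~$G$ is \emph{$k$-almost embeddable} if there is a set~$A$ of at most~$k$ vertices, called \emph{apices}, such that $G-A=G_0\cup G_1\cup\dots\cup G_q$ with $q\le k$, where
\begin{enumerate}[label=(\alph*)]
  \item $G_0$ is embedded, not necessarily cellularly, in a surface of Euler genus at most~$k$;
  \item the \emph{vortices} $G_1,\dots,G_q$ are pairwise vertex-disjoint;
  \item the surface contains pairwise disjoint closed discs $D_1,\dots,D_q$ such that~$D_i$ meets~$G_0$ exactly in $U_i\eqdef V(G_0)\cap V(G_i)$, and the vertices of~$U_i$ lie on the boundary of~$D_i$, say in the cyclic order $u^i_1,\dots,u^i_{n_i}$;
  \item each vortex~$G_i$ has a path-decomposition of width at most~$k$ with bags $B^i_1,\dots,B^i_{n_i}$, in this order, such that $u^i_j\in B^i_j$ for all~$j$.
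\end{enumerate}

\begin{theorem}\label{thm:almost}
  For every $k\ge2$, every $k$-almost embeddable graph has basis number $O(\log k)$.
\end{theorem}

The proof uses the polynomial grid theorem of Chekuri and Chuzhoy, in the following form. (Every $n$-vertex simple planar graph is a minor of a grid with side $O(n)$~\cite{RST}.)

\begin{theorem}[\cite{CC}]\label{thm:grid}
  There is a constant~$c$ such that, for every simple planar graph~$P$, all $P$-minor free graphs have treewidth $O(|P|^c)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
  We use the notation of the definition. Let~$F$ be a maximal forest of~$G_0$, and set $G'\eqdef G-(E(G_0)\setminus E(F))$.
  Let~$J$ be obtained from~$F$ by adding, for each $1\le i\le q$, a path $u^i_1u^i_2\dots u^i_{n_i}$ of new edges, drawn along the boundary of~$D_i$.

  \begin{claim}\label{clm:J}
    We have $\tw(J)\le k^{O(1)}$.
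  \end{claim}
  \begin{claimproof}
    Obtain~$J^+$ from~$J$ by placing in each disc~$D_i$ a new vertex~$z_i$ adjacent to all of~$U_i$.
    Then~$J^+$ has Euler genus at most~$k$.
    By Euler's formula, a simple bipartite graph of Euler genus at most~$k$ with $n\ge3$ vertices has at most $2(n+k-2)$ edges.
    The graph $K_{3,2k+3}$ violates this bound, so it is not a minor of~$J^+$.

    Set $m\eqdef k(2k+2)+1$. Let~$P$ be the planar graph obtained from~$K_{2,m}$ by attaching a triangle, with two new vertices, at each of the~$m$ vertices of degree two.
    Suppose that~$P$ is a minor of~$J$. Merging the three branch sets of each triangle, we find disjoint connected sets $X_1,X_2,Y_1,\dots,Y_m$ in~$J$ such that each~$Y_j$ is adjacent to both~$X_1$ and~$X_2$, and each $J[Y_j]$ contains a cycle.
    Since~$F$ is a forest, every cycle of~$J$ meets $U_1\cup\dots\cup U_q$.
    By the choice of~$m$, some~$U_i$ meets at least $2k+3$ of the sets~$Y_j$.
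    These sets, together with $X_1$, $X_2$ and~$\{z_i\}$, form a $K_{3,2k+3}$ minor in~$J^+$, a contradiction.
    Thus~$J$ is $P$-minor free. As $|P|=3m+2=O(k^2)$, the claim follows from Theorem~\ref{thm:grid}.
  \end{claimproof}

  The vortices are put back by a standard argument, which is also used in~\cite{GG}.

  \begin{claim}\label{clm:vortices}
    We have $\tw(G')+1\le k+(k+1)(\tw(J)+1)$.
  \end{claim}
  \begin{claimproof}
    Take a tree-decomposition $(T,\beta)$ of~$J$ of minimum width, and set
    \[ \beta'(t)\eqdef A\cup\beta(t)\cup\bigcup_{u^i_j\in\beta(t)}B^i_j. \]
    The sets~$U_i$ are disjoint and $u^i_j\in B^i_j$, so these bags have at most the claimed size.
    They cover all vertices and edges of~$G'$, because $G'-A\subseteq F\cup G_1\cup\dots\cup G_q$.
    It remains to check the subtree condition for a vertex~$x$ of a vortex~$G_i$.
    The vertices~$u^i_j$ with $x\in B^i_j$ form a path of~$J$, and this path contains~$x$ if $x\in V(J)$.
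    Hence $x\in\beta'(t)$ if and only if~$\beta(t)$ meets this path, and the nodes with that property form a subtree of~$T$.
  \end{claimproof}

  By the two claims and Theorem~\ref{thm:tw}, we have $\bn(G')=O(\log k)$.
  Theorem~\ref{thm:knauer} gives $\bn(G_0)=O(\log k)$, and Lemma~\ref{lem:forest} gives $\bn(G)\le\bn(G_0)+\bn(G')$.
\end{proof}

\subsection{Structure theorem and proof of Theorem~\ref{thm:minor}}
We use the structure theorem of Robertson and Seymour~\cite{RS} with the polynomial bounds of Gorsky, Seweryn and Wiederrecht~\cite{GSW}.
The formulation below is the one used in~\cite{GG}, with all parameters replaced by their maximum.

\begin{theorem}[\cite{RS,GSW}]\label{thm:structure}
  There is a constant~$c$ such that, for every $h\ge5$, every $K_h$-minor free graph has a tree-decomposition whose torsos are $h^c$-almost embeddable.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
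  Set $h\eqdef\max\{|H|,5\}$, so that~$G$ is $K_h$-minor free.
  Let~$\Gc$ be the monotone class of all subgraphs of $h^c$-almost embeddable graphs, with~$c$ as in Theorem~\ref{thm:structure}.
  Deleting edges preserves $h^c$-almost embeddability, and isolated vertices do not affect the basis number.
  So by Theorem~\ref{thm:almost}, the members of~$\Gc$ have basis number $O(\log h)$.
  By Theorem~\ref{thm:structure}, $G$ has a tree-decomposition with all torsos in~$\Gc$, and Theorem~\ref{thm:td} gives $\bn(G)=O(\log h)=O(\log|H|)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hadwiger}]
  Subgraphs of~$G$ are $K_{\eta(G)+1}$-minor free, so the upper bound follows from Theorem~\ref{thm:minor}.
  For the lower bound, $G$ contains a cycle and thus $\bn(G)\ge1$, which suffices when $\eta(G)<16$.
  Otherwise, the graph given by Lemma~\ref{lem:lower} for $h=\eta(G)$ is a minor of~$G$, that is, a contraction of some subgraph~$G'$ of~$G$.
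  By Lemma~\ref{lem:edits}\ref{it:contract}, $\bn(G')\ge(\log\eta(G)-2)/3$.
\end{proof}

\section{Further discussion}\label{sec:discussion}

\paragraph{The constant}
Theorem~\ref{thm:minor} settles the order of growth, but its implicit constant is large, since it involves the exponents in Theorems~\ref{thm:grid} and~\ref{thm:structure}.
The lower bound comes from graphs with fewer than~$|H|$ vertices.
It would be interesting to know whether the largest basis number of a $K_h$-minor free graph is asymptotically equal to that of a graph on $O(h^2)$ vertices with no $K_h$ minor.

\paragraph{Avoiding the structure theorem}
Geniet and Giocanti~\cite{GG} asked for a proof that $H$-minor free graphs have bounded basis number which does not use the Graph Minor Structure Theorem. Our argument does not provide one.
The proofs of Theorems~\ref{thm:tw} and~\ref{thm:td}, however, use no graph minor theory, and the proof of~\eqref{eq:explicit} needs only Menger's theorem and the Helly property of subtrees.

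\end{document}
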